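# Entanglement-assisted reliability and the umlaut information

Claude

*Autonomous unpublished manuscript*

**Abstract.** At vanishing rate, the error exponent of a classical channel is the expurgated exponent without assistance, and the umlaut information with non-signalling assistance. Girardi et al. asked what happens with shared entanglement. We prove that for almost every channel the entanglement-assisted exponent lies strictly between the two. It stays below the umlaut information for every non-trivial channel with positive entries or with two inputs. The gain over unassisted codes generically needs only one partially entangled qubit pair per six channel uses, and it can be an arbitrarily large factor. Both strict inequalities hold for the binary symmetric channel with crossover probability in $[1/10,1/2)$, although maximally entangled states give no gain there.

## I. Introduction

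Let $W$ be a discrete memoryless channel from $\mathcal X$ to $\mathcal Y$, with rows $W_a=W(\cdot|a)$. Without assistance, its zero-rate error exponent is [2]

$$E^{\emptyset}(W)=\max_{P}\sum_{a,b}P(a)P(b)\,(-\log K_{ab}),\qquad K_{ab}:=\sum_y\sqrt{W_a(y)W_b(y)}.\tag{1}$$

Building on [3, 4], Girardi, Oufkir, Regula, Tomamichel, Berta and Lami [1] showed that non-signalling assistance raises it to the channel umlaut information,

$$E^{\rm NS}(W)=U(W)=\min_Q\max_a D(Q\|W_a).\tag{2}$$

The entanglement-assisted exponent $E^{\rm EA}(W)$ lies between (1) and (2), and they left its position open. Does their theorem survive with physical correlations, or is entanglement useless here, as it is for the capacity [5]?

Entanglement is known to help specially constructed classical channels in zero-error coding [6, 7] and in the one-shot transmission of a bit [8]. Mančinska [9] compares general and maximally entangled states in the zero-error setting. Recent work on exponents treats non-signalling assistance [10, 11] and quantum channels [12]. We know of no earlier result separating $E^{\rm EA}$ from either (1) or (2).

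**Overview of results.** — Throughout, we assume $0<E^\emptyset(W)<\infty$. Our main result (Theorem 8) is that, for all alphabet sizes, an open, dense, full-measure set of channels satisfies

$$E^{\emptyset}(W)<E^{\rm EA}(W)<U(W).\tag{3}$$

The sufficient conditions are explicit.

- The upper inequality holds for every channel with positive entries and for every binary-input channel (Theorem 5). It holds already for three messages, whatever the amount of entanglement.
- The lower inequality holds whenever an optimal input distribution in (1) uses an asymmetric pair of inputs (Theorem 6 and Lemma 7). The ratio $E^{\rm EA}/E^\emptyset$ is unbounded (Proposition 9).
- Both hold for all $d$-ary symmetric channels with $d\ge3$. They also hold for the binary symmetric channel with crossover probability in $[1/10,1/2)$, and for the binary erasure channel with erasure probability in $[5/6,1)$ (Theorem 10).

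We do not obtain (3) for every channel, nor a formula for $E^{\rm EA}$.

Section II collects our tools. Sections III and IV prove the upper and lower inequalities, Section V treats the two binary examples of [1], and Section VI describes the remaining cases.

## II. Notation and Preliminaries

Logarithms are natural. We write $W^n$ for $n$ uses of the channel and $K(x,x')=\prod_iK_{x_ix'_i}$ for strings. For positive semi-definite matrices, set

$$F(\alpha,\beta):=\|\sqrt\alpha\sqrt\beta\|_1,\qquad O(\alpha,\beta):=\operatorname{Tr}\sqrt\alpha\sqrt\beta .$$

We use the following standard facts.

**(F1)** $O\le F\le\sqrt{\operatorname{Tr}\alpha\operatorname{Tr}\beta}$, and $F(GG^*,HH^*)=\|G^*H\|_1$.

**(F2)** In each argument, $F$ is monotone, concave, homogeneous of degree $1/2$ and, by Rotfel'd's inequality, subadditive.

**(F3)** Some projector $T$ satisfies $\operatorname{Tr}\alpha(1-T)+\operatorname{Tr}\beta T\le F(\alpha,\beta)$. This is the Helstrom test combined with the Powers–Størmer inequality.

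**(F4)** If $\operatorname{Tr}\alpha,\operatorname{Tr}\beta\le1$ and $0\le T\le1$, then $\operatorname{Tr}\alpha(1-T)+\operatorname{Tr}\beta T\ge F(\alpha,\beta)^2/2$. To see this, insert $(1-T)+T$ between $\sqrt\alpha$ and $\sqrt\beta$ and apply Hölder's inequality.

**Definition 1 (Entanglement-assisted codes).** An *assemblage* on $\mathcal X^n$ is a family of matrices $\rho^j_x\ge0$ such that $\sum_x\rho^j_x=\rho$ is a state independent of the setting $j$. These are exactly the unnormalised states that a sender can prepare for a receiver by measuring her half of a shared state. If she sends her outcome $x$ through the channel, he obtains $y$ together with

$$\sigma^j_y:=\sum_xW^n(y|x)\,\rho^j_x .$$

A *code* for $M$ messages is an assemblage with $M$ settings and, for each $y$, a POVM $\{D^m_y\}_m$. Its error probability is

$$\frac1M\sum_ye(y),\qquad e(y):=\sum_m\operatorname{Tr}\sigma^m_y(1-D^m_y).$$

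Let $\varepsilon^{\rm EA}(M,W^n)$ be the infimum over all codes of all finite dimensions, and set

$$E^{\rm EA}(W):=\lim_{r\to0^+}\liminf_{n\to\infty}-\tfrac1n\log\varepsilon^{\rm EA}(\lceil e^{rn}\rceil,W^n).$$

The error $\varepsilon^{\rm EA}$ is non-decreasing in $M$ and non-increasing in $n$. For $m\ne m'$ and $\operatorname{Tr}\alpha,\operatorname{Tr}\beta\le1$, (F4) with $T=D^m_y$ gives

$$\sigma^m_y\ge\theta\alpha\ \text{ and }\ \sigma^{m'}_y\ge\theta\beta\quad\Longrightarrow\quad e(y)\ge\tfrac\theta2F(\alpha,\beta)^2.\tag{4}$$

Each copy of an assemblage realises the classical-quantum channel $j\mapsto\bigoplus_y\sigma^j_y$. Holevo's expurgated bound for such channels therefore reads as follows.

**Lemma 2 ([13, Proposition 2]).** *For an assemblage on $\mathcal X^\ell$, put $O_{jj'}:=\sum_yO(\sigma^j_y,\sigma^{j'}_y)$. For every distribution $\pi$ on its settings,*

$$\ell\,E^{\rm EA}(W)\ge-\sum_{j,j'}\pi_j\pi_{j'}\log O_{jj'}.$$

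## III. Entanglement does not attain the umlaut information

### A. Three messages

If among any three inputs two are confusable, then three messages cannot be sent without error. For projective measurements on a maximally entangled state, the setting of [14], this is folklore. We need a robust version that holds for arbitrary states.

**Lemma 3 (Triangle lemma).** *Let $\sim$ be a symmetric relation on a set of $N$ labels, such that every triple $(v_1,v_2,v_3)$ has $v_i\sim v_j$ for some $i\neq j$. Then every assemblage $\{\rho^m_v\}$ with three settings satisfies*

$$\delta:=\max_{m\ne m',\ v\sim v'}F(\rho^m_v,\rho^{m'}_{v'})\ge\frac1{49N^4}.$$

*Proof.* Choose $v$ with $\operatorname{Tr}\rho^1_v\ge1/N$, and put

$$\alpha'=\sum_{v'\sim v}\rho^2_{v'},\qquad\beta'=\sum_{v'\sim v}\rho^3_{v'},\qquad\alpha=\rho-\alpha',\qquad\beta=\rho-\beta'.$$

Any two labels unrelated to $v$ are related to each other. Subadditivity thus gives $F(\alpha,\beta)\le N^2\delta$ and $F(\rho^1_v,\alpha'+\beta')\le2N\delta$. By (F3), there are projectors $S,T$ with

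$$\operatorname{Tr}\alpha(1-S)+\operatorname{Tr}\beta S\le N^2\delta,\qquad\operatorname{Tr}\rho^1_v(1-T)+\operatorname{Tr}(\alpha'+\beta')T\le2N\delta .$$

Therefore

$$\frac1N-2N\delta\le\operatorname{Tr}\rho T=\operatorname{Tr}S(\beta+\beta')T+\operatorname{Tr}(1-S)(\alpha+\alpha')T\overset{\rm(i)}\le2N\sqrt\delta+2\sqrt{2N\delta}.$$

In (i) we applied $|\operatorname{Tr}S\gamma T|^2\le\operatorname{Tr}\gamma S\,\operatorname{Tr}\gamma T$, valid for $\gamma\geq0$, to each of the four terms. Since $\delta\le1$, we obtain $1/N\le7N\sqrt\delta$. ∎

### B. A block criterion

The loss in Lemma 3 is polynomial in the number of labels. We therefore compress each long block of inputs to one of three labels, in such a way that a shared label is worth more than this loss.

Suppose that $U=U(W)<\infty$, and fix a minimiser $Q$ in (2). Let $B\ge1$, let $g$ be a random variable with finite range, and let $V_{+,g},V_{-,g}$ be distributions on $\mathcal Y^B$. Put $V_{0,g}:=Q^{\times B}$ and $\bar V_z:=\mathbb E_gV_{z,g}$. For $x\in\mathcal X^B$ and $z\in\{0,+,-\}$, define the *score*

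$$s_z(x,g):=BU+\sum_yV_{z,g}(y)\log\frac{W^B(y|x)}{\bar V_z(y)}.$$

By (2), $s_0\ge0$.

**Proposition 4 (Block criterion).** *Suppose that $\mathbb P_g[\max(s_+,s_-)<72]\le3^{-54}$ for every $x\in\mathcal X^B$. Then*

$$\limsup_{n\to\infty}-\tfrac1n\log\varepsilon^{\rm EA}(3,W^n)\le U-\tfrac1B .$$

*Proof.* It suffices to take $n=kB$ with $k$ large. Fix a three-message code with error $\varepsilon$, and draw independent copies $\mathbf g=(g_1,\dots,g_k)$ of $g$.

**Labels.** Label the $i$-th block of $x\in\mathcal X^n$ by $+$ if its score $s_+$ is at least 72. Otherwise label it by $-$ if $s_-\ge72$, and by $0$ if neither holds. Let $\rho^m_v$ be the sum of the $\rho^m_x$ with label $v\in\{0,+,-\}^k$.

Call $v$ *irregular* if it has more than $k/6$ zeros. Each $x$ receives an irregular label with probability at most $2^k3^{-9k}$. By Markov's inequality, with probability at least $1/2$ the irregular $\rho^m_v$ have total trace at most $6(2/3^9)^k$. Fix such a $\mathbf g$.

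Write $v\sim v'$ if one of the two labels is irregular, or if they share a non-zero entry in at least $k/6$ places. Three regular labels are simultaneously non-zero in at least $k/2$ places, and in each of these places two of them agree. Lemma 3 therefore applies, and yields $m\neq m'$ and $v\sim v'$ with

$$f:=F(\rho^m_v,\rho^{m'}_{v'})\ge3^{-4k}/49 .$$

An irregular label would give $f\le\sqrt6\,3^{-4k}(2/3)^{k/2}$ by (F1). Hence both labels are regular.

**Change of measure.** Put $z_i=v_i$ if $v_i=v'_i$, and $z_i=0$ otherwise. Let $V_{z,\mathbf g}=\prod_iV_{z_i,g_i}$ and $\bar V_z=\prod_i\bar V_{z_i}$, and draw $y\sim V_{z,\mathbf g}$.

Let $x$ have label $v$ or $v'$. Then $\log\big(W^n(y|x)/\bar V_z(y)\big)$ is a sum of $k$ independent, uniformly bounded terms, with mean at least $-nU+12k$. By Chebyshev's inequality,

$$W^n(y|x)\ge\theta\,\bar V_z(y),\qquad\theta:=e^{-nU+11k},\tag{5}$$

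holds with probability at least $15/16$.

Let $\alpha_y$ be the sum of those $\rho^m_x$ with label $v$ that satisfy (5). Define $\beta_y$ in the same way from $m'$ and $v'$. Then $\mathbb E_y(\rho^m_v-\alpha_y)\le\rho^m_v/16$, and likewise for $\beta_y$. Consequently

$$f\overset{\rm(i)}\le\mathbb E_y\Big[F(\alpha_y,\beta_y)+F(\rho^m_v-\alpha_y,\rho^{m'}_{v'})+F(\rho^m_v,\rho^{m'}_{v'}-\beta_y)\Big]\overset{\rm(ii)}\le\mathbb E_yF(\alpha_y,\beta_y)+\frac f2,$$

where (i) uses subadditivity and monotonicity, and (ii) uses concavity, monotonicity and homogeneity. Now (4) and Jensen's inequality give

$$\sum_yV_{z,\mathbf g}(y)\frac{e(y)}{\bar V_z(y)}\ge\frac\theta8f^2.\tag{6}$$

**Averaging.** For each fixed $z$, the left-hand side of (6) has expectation at most $3\varepsilon$ over $\mathbf g$. With probability at least $1/2$, (6) holds for one of the $3^k$ choices of $z$. Hence

$$3^{k+1}\varepsilon\ge\frac{\theta\,3^{-8k}}{16\cdot49^2}.$$

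The claim follows because $11-9\log3>1$. ∎

### C. The converse

Call an input $a$ *erasure-like* if $W_a=e^{-U}Q$ on the support of $Q$.

**Theorem 5 (Entanglement falls short of the umlaut information).** *We have $E^{\rm EA}(W)<U(W)$ in each of the following cases:*

1. *$U(W)<\infty$ and no input is erasure-like, as happens whenever all entries of $W$ are positive;*
2. *$|\mathcal X|=2$;*
3. *$U(W)=\infty$.*

*Proof.* Suppose first that $U<\infty$. Let $\zeta$ be a function on $\operatorname{supp}Q$ with $\sum_y\zeta(y)=0$ and $|\zeta|\le Q$, and put

$$\Delta(a):=U-D(Q\|W_a)\ge0,\qquad\lambda(a):=\sum_y\zeta(y)\log\frac{W_a(y)}{Q(y)}.$$

For generic $\zeta$, $\lambda(a)$ vanishes only if $W_a/Q$ is constant on $\operatorname{supp}Q$. Then $\Delta(a)=\lambda(a)=0$ if and only if $a$ is erasure-like. We verify the hypothesis of Proposition 4 for large $B$.

**Case 1.** Choose $\kappa>0$ with $\max(\Delta(a),|\lambda(a)|)\ge\kappa$ for all $a$. Let $g$ be uniform on $\{\pm1\}^B$, and take $V_{\pm,g}=\prod_i(Q\pm g_i\zeta)$. Then $\bar V_\pm=Q^{\times B}$ and

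$$\max(s_+,s_-)=\sum_i\Delta(x_i)+\Big|\sum_ig_i\lambda(x_i)\Big|.$$

If half of the positions have $\Delta(x_i)\ge\kappa$, this is at least $\kappa B/2$. Otherwise half of them have $|\lambda(x_i)|\ge\kappa$. The Erdős–Littlewood–Offord inequality [15] states that a random-sign sum with $N$ coefficients of modulus at least $\kappa$ falls in a given open interval of length $2\kappa$ with probability $O(N^{-1/2})$. The score is therefore below 72 with probability $O(B^{-1/2})$, uniformly in $x$.

If $W$ is positive, then $Q$ has full support, since moving a small mass $t$ to an unused output changes each $D(Q\|W_a)$ by $t\log t+O(t)<0$. An erasure-like row would then have total mass $e^{-U}<1$, which is impossible.

**Case 2.** We may assume that the input $1$ is erasure-like. Write $W_1=e^{-U}Q+(1-e^{-U})R_1$, with $R_1$ supported outside $\operatorname{supp}Q$. Let $g$ be uniform on $\{1,\dots,B\}$, and let $V_{+,g}$ have the factor $R_1$ in position $g$ and $Q$ elsewhere. These distributions have disjoint supports, so

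$$s_+\ge\log B+\log(1-e^{-U})\qquad\text{whenever }x_g=1 .$$

If $0$ is erasure-like too, define $V_{-,g}$ in the same way, and we are done.

Otherwise, choose the sign of $\zeta$ so that $\lambda(0)\ge0$. Put $\kappa=\Delta(0)+\lambda(0)>0$ and $V_{-,g}=(Q+\zeta/\sqrt B)^{\times B}$. Since $D(Q+\zeta/\sqrt B\,\|\,Q)\le1/B$, a string with $n_0$ zeros has $s_-\ge\kappa n_0/\sqrt B-1$. This is large if $n_0\ge B^{3/4}$. If $n_0<B^{3/4}$, then $x_g=1$ with probability at least $1-B^{-1/4}$.

**Case 3.** By subadditivity, $1=F(\rho,\rho)\le\sum_{x,x'}F(\rho^1_x,\rho^2_{x'})$, so some term is at least $|\mathcal X|^{-2n}$. Because $E^\emptyset(W)<\infty$, these $x,x'$ share an output. It has probability at least $W_{\min}^n$ under both, where $W_{\min}$ is the smallest non-zero entry of $W$. Now (4) gives $E^{\rm EA}(W)\le4\log|\mathcal X|-\log W_{\min}<\infty$. ∎

## IV. Entanglement improves on unassisted codes

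### A. A six-letter assemblage

Let $P$ be optimal in (1), and let $0,1$ be distinct symbols in its support. For $c\in\mathcal X$ and $\omega\in\mathbb R$, define

$$\Phi_c(\omega):=\sum_{y:\,W_0(y)W_1(y)>0}W_c(y)^{\frac12}\,W_0(y)^{\frac14+\frac{i\omega}2}\,W_1(y)^{\frac14-\frac{i\omega}2},\qquad\mu_c(\omega):=\frac{|\Phi_c(\omega)|^2}{K_{0c}K_{1c}}.$$

**Theorem 6 (A strict gain).** *If the functions $\mu_a$ and $\mu_b$ differ for some $a,b\in\operatorname{supp}P$, then $E^{\rm EA}(W)>E^\emptyset(W)$.*

We start from non-commuting measurements that exactly tie with (1), and then unbalance the Schmidt coefficients. Cheng and Berta [12] use a first-order perturbation of the state for a different Petz–Rényi quantity.

*Proof.* Let $\rho=\operatorname{diag}(p_+,p_-)$ in a qubit basis $e_\pm$, with $p_\pm=(1\pm\delta)/2$. Put $\psi_\pm=\sqrt{p_+}\,e_+\pm\sqrt{p_-}\,e_-$. Setting $j$ has an outcome $t=\pm$, and the sender transmits the word $x_j^t$ shown below.

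| $j$ | receiver's state for outcome $t$ | $x_j^+$ | $x_j^-$ |
|---|---|---|---|
| I | $\frac12\psi_t\psi_t^*$ | $01\,01\,01$ | $10\,10\,01$ |
| II | $\frac12\psi_t\psi_t^*$ | $10\,10\,10$ | $01\,01\,10$ |
| III | $p_te_te_t^*$ | $aa\,aa\,bb$ | $aa\,bb\,aa$ |
| IV | $p_te_te_t^*$ | $bb\,bb\,aa$ | $bb\,aa\,bb$ |
| $c\in\mathcal X$ | $\rho/2$ | $cc\,cc\,cc$ | $cc\,cc\,cc$ |

Give each of I–IV the weight $\gamma=\frac14\min_{c\in\operatorname{supp}P}P(c)$. Give the setting $c$ the weight $P(c)-\gamma N_c$, where $N_c$ counts the occurrences of $c$ in the list $(0,1,a,b)$. Every letter of $x_j^+$ then has distribution $P$.

**Zeroth order.** Call a pair *mixed* if it has one setting in $\{\mathrm I,\mathrm{II}\}$ and one in $\{\mathrm{III},\mathrm{IV}\}$. For a mixed pair, $K(x^s_j,x^t_{j'})$ depends on neither $s$ nor $t$. For any other pair, $K(x_j^t,x_{j'}^t)$ does not depend on $t$. At $\delta=0$ we therefore have $O_{jj'}=K(x_j^+,x_{j'}^+)$ for all pairs, and

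$$-\sum_{j,j'}\pi_j\pi_{j'}\log O_{jj'}=6E^\emptyset(W).$$

**First order.** The overlaps are smooth in $\delta$, because a non-zero $2\times2$ matrix $\sigma\ge0$ has

$$\sqrt\sigma=\frac{\sigma+\sqrt{\det\sigma}\,\mathbb 1}{(\operatorname{Tr}\sigma+2\sqrt{\det\sigma})^{1/2}}.\tag{7}$$

Among III, IV and the constant settings, the overlaps do not depend on $\delta$. Among I, II and the constant settings they are even in $\delta$, as exchanging $e_+$ and $e_-$ shows. Only mixed pairs contribute at first order.

Take $j\in\{\mathrm I,\mathrm{II}\}$ and $j'\in\{\mathrm{III},\mathrm{IV}\}$, and write

$$w_s=W^6(y|x_j^s),\quad w'_t=W^6(y|x^t_{j'}),\quad S=\sqrt{w_+}+\sqrt{w_-},\quad G=\sqrt{w_+w_-}/S.$$

Outputs with $S=0$ can be ignored. The matrix $\sigma^j_y$ has diagonal entries $p_t(w_++w_-)/2$ and determinant $p_+p_-w_+w_-$. Hence (7) gives

$$\sqrt{p_t}\,\langle e_t,\sqrt{\sigma^j_y}\,e_t\rangle=\tfrac12\Big[\big(1+\tfrac32t\delta\big)\tfrac S2-t\delta G\Big]+O(\delta^2).$$

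Let $K=K(x^+_j,x^+_{j'})$. Since $\sum_y\sqrt{w'_t}\,S/2=K$ for both values of $t$,

$$O_{jj'}=K-\frac\delta2\sum_{t=\pm}t\sum_y\sqrt{w'_t}\,G+O(\delta^2).\tag{8}$$

The Fourier identity $1/\cosh(x/2)=\int e^{i\omega x}\,d\omega/\cosh\pi\omega$ yields

$$G=\int_{\mathbb R}w_+^{\frac14+\frac{i\omega}2}\,w_-^{\frac14-\frac{i\omega}2}\,\frac{d\omega}{2\cosh\pi\omega}.$$

The sum over $y$ now factorises. If $x^t_{j'}=cc\,dd\,ee$, its three pairs of letters contribute $|\Phi_c|^2$, $|\Phi_d|^2$ and $K_{0e}K_{1e}$. Thus

$$\sum_y\sqrt{w'_t}\,G=K\int_{\mathbb R}\frac{\mu_c\,\mu_d}{2\cosh\pi\omega}\,d\omega .$$

In (8), setting III contributes $\mu_a^2-\mu_a\mu_b$ and setting IV contributes $\mu_b^2-\mu_a\mu_b$. Summing over the ordered mixed pairs in Lemma 2, we find

$$6E^{\rm EA}(W)\ge6E^\emptyset(W)+\gamma^2\delta\int_{\mathbb R}\frac{(\mu_a-\mu_b)^2}{\cosh\pi\omega}\,d\omega-O(\delta^2).$$

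A small $\delta>0$ proves the claim. ∎

### B. Generic channels

Put $\varphi(s)=\sum_yW_0(y)^{1-s}W_1(y)^s$, summed over the common support. Call the pair $\{0,1\}$ *asymmetric* if $\varphi(s)\ne\varphi(1-s)$ for some real $s$.

**Lemma 7.** *If $\{0,1\}$ is asymmetric, then $\mu_0\ne\mu_1$.*

*Proof.* We have $K_{01}\mu_0=|\varphi(\frac14-\frac{i\omega}2)|^2$ and $K_{01}\mu_1=|\varphi(\frac34-\frac{i\omega}2)|^2$. If these agree, analytic continuation gives

$$\varphi(\tfrac14+s)\,\varphi(\tfrac14-s)=\varphi(\tfrac34+s)\,\varphi(\tfrac34-s)\qquad\text{for all real }s.$$

The ratio $r(s)=\varphi(s)/\varphi(1-s)$ then satisfies $r(s)r(\frac12-s)=1=r(s)r(1-s)$, so it has period $1/2$. As a quotient of positive exponential sums, it is asymptotic to some $Ce^{cs}$ as $s\to\infty$. Hence it is constant, and equal to $r(1/2)=1$. ∎

**Theorem 8 (Three distinct exponents).** *For all $|\mathcal X|,|\mathcal Y|\ge2$, the strict inequalities (3) hold on an open, dense set of channels of full Lebesgue measure. They also hold for every asymmetric binary-input channel, and for every non-trivial $d$-ary symmetric channel with $d\ge3$.*

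*Proof.* On positive channels, $\varphi'(1/2)$ is a real-analytic function for each pair of inputs. It is not identically zero, as one sees by taking $W_0$ uniform and $W_1$ close to a point mass. Outside the zero sets of these functions, every pair is asymmetric. An optimal $P$ uses at least two inputs, so Theorem 5, Theorem 6 and Lemma 7 apply. The same three results cover binary inputs.

A $d$-ary symmetric channel has diagonal entries $\alpha>0$ and off-diagonal entries $\beta>0$, and the uniform $P$ is optimal. Put $t=\sqrt{\beta/\alpha}\neq1$ and $K=K_{01}$. The coefficient of $t^{2i\omega}$ is $\alpha\beta/K$ in $\mu_0$, and $\beta\sqrt{\alpha\beta}/K^2$ in $\mu_2$. These agree only if $K=t$. Since $K=(2t+(d-2)t^2)/(1+(d-1)t^2)$, that forces $t=1$. Theorems 5 and 6 conclude the proof. ∎

Whenever (3) holds, the three reliability functions are strictly ordered at all sufficiently small positive rates, because each converges to its zero-rate value.

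### C. Size of the gain

**Proposition 9.** *The ratio $E^{\rm EA}(W)/E^\emptyset(W)$ is unbounded over channels.*

*Proof.* We use the tribes function from communication complexity [16]. For $k$-tuples $x,x'$ of subsets of $\{1,\dots,k\}$, let $\Gamma(x,x')=1$ if $x_i\cap x_i'\ne\emptyset$ for every $i$, and let it be $0$ otherwise. With $J$ the all-ones matrix,

$$\Gamma=\Big(J-\begin{pmatrix}1&1\\1&0\end{pmatrix}^{\otimes k}\Big)^{\otimes k},\qquad\text{so}\qquad\|\Gamma\|_1\ge(5^{k/2}-2^k)^k.$$

The entries of $\Gamma$ are covered by $s=k^k+k2^k$ monochromatic rectangles. A 1-rectangle specifies a common element for each $i$. A 0-rectangle specifies an index $i$ and a set that contains $x_i$ and avoids $x'_i$. On each rectangle, $\Gamma$ has trace norm at most $2^{k^2}$.

The inputs of $W$ are the rows and the columns of $\Gamma$. Each rectangle containing the input is output with probability $1/(2s)$. The remaining probability goes to a symbol that says only "row" or "column". All $K_{ab}$ are at least $1/(2s)$, so $E^\emptyset(W)=O(k\log k)$.

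By the singular value decomposition, $\Gamma/\|\Gamma\|_1=G^*H$ with $GG^*=HH^*$ a state. The columns of $G$ and of $H$ define an assemblage with two settings, which send a row and a column respectively. By (F1),

$$O_{12}\le\frac{2^{k^2}}{\|\Gamma\|_1}\le\big((\sqrt5/2)^k-1\big)^{-k}.$$

Lemma 2 gives $E^{\rm EA}(W)=\Omega(k^2)$. ∎

## V. Examples

The binary symmetric channel (BSC) with crossover probability $q<1/2$ and the binary erasure channel (BEC) with erasure probability $q$ satisfy [1]

$$U(W)=2E^\emptyset(W)=-\log Z,\qquad Z=2\sqrt{q(1-q)}\ \text{ (BSC)},\qquad Z=q\ \text{ (BEC)}.$$

Theorem 5 applies to both, but Theorem 6 does not. We obtain a gain from a state that is correlated across many qubits.

**Theorem 10 (Binary symmetric and erasure channels).** *For the BSC, with $u=(1-2q)^2$,*

$$E^{\rm EA}(W)\ge-\frac13\log\frac{3-u-\sqrt{1+u+u^2}}2,\tag{9}$$

*and this exceeds $E^\emptyset(W)$ for $1/10\le q<1/2$. For the BEC with $5/6\le q<1$,*

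$$E^{\rm EA}(W)\ge E^\emptyset(W)+\frac{(1-q)^2}{80}.$$

*Proof.* Let $\mathsf Y$ be the second Pauli matrix, and let $R=e^{i\pi\mathsf Y/3}$. For $\nu>1$, define a state on $k$ qubits by

$$\rho=\frac1{\mathcal N}\int_{\mathbb R}\frac{(\frac12e^{h\mathsf Y})^{\otimes k}}{(\cosh h)^{\nu k}}\,dh,\qquad\mathcal N=\int_{\mathbb R}\frac{dh}{(\cosh h)^{(\nu-1)k}}\ge\sqrt{\frac{2\pi}{(\nu-1)k}}.$$

For $j=0,1,2$ and $x\in\{0,1\}^k$, put $\rho^j_x=\rho^{1/2}(R^j)^{\otimes k}|x\rangle\langle x|(R^{-j})^{\otimes k}\rho^{1/2}$. Since $R^3=-1$ and $\rho$ commutes with $R^{\otimes k}$, all three pairs of settings have the same overlap. Lemma 2 gives

$$E^{\rm EA}(W)\ge-\frac2{3k}\log O_{01}.\tag{10}$$

The integrand defining $\rho$ is holomorphic for $|\operatorname{Im}h|<\pi/2$ and decays exponentially along this strip. We may therefore integrate along $h=\xi+i\eta$ for any fixed $|\eta|<\pi/2$. Put

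$$X=\cosh^2\xi,\qquad c=\sin^2\eta,\qquad\vartheta=\eta+\pi/3,$$

so that $|\cosh h|^2=X-c$.

**Binary symmetric channel.** Let $w_y=\operatorname{diag}(W_0(y),W_1(y))$, and let $\tau=\xi+i\vartheta$. A $2\times2$ matrix satisfies $\|A\|_1^2=\|A\|_2^2+2|\det A|$. For either output $y$, this gives

$$\big\|\sqrt{w_y}\,e^{\tau\mathsf Y}\sqrt{w_y}\big\|_1^2=\Big(1-\frac{Z^2}2\Big)|\cosh\tau|^2+\frac{Z^2}2|\sinh\tau|^2+\frac{Z^2}2=X-a,$$

where $a:=u\sin^2\vartheta$. Writing $w_y=\bigotimes_iw_{y_i}$ for strings, we obtain

$$O_{01}\overset{\rm(i)}\le\sum_{y\in\{0,1\}^k}\big\|\sqrt{w_y}\,\rho R^{\otimes k}\sqrt{w_y}\big\|_1\overset{\rm(ii)}\le\frac1{\mathcal N}\int_{\mathbb R}\Big(\frac{X-a}{(X-c)^\nu}\Big)^{k/2}d\xi .$$

Here (i) is (F1), and (ii) is the triangle inequality on the shifted contour.

Choose $\eta$ to minimise $1+c-a=\frac12(3-u)-\frac12\operatorname{Re}\big[e^{2i\eta}(1-ue^{2\pi i/3})\big]$. The minimum is attained with $|\eta|<\pi/4$, and it equals

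$$\tfrac12\big(3-u-\sqrt{1+u+u^2}\big)\in(0,1).$$

Take $\nu=1/(1+c-a)$. Bernoulli's inequality gives $(X-c)^\nu\ge\nu(X-a)$, so the bracket in the integral is at most $1/\nu$. The bracket also decays exponentially in $|\xi|$. Hence $O_{01}=O(\sqrt k\,\nu^{-k/2})$, and (10) gives (9) as $k\to\infty$.

Now put $z=\sqrt Z=(1-u)^{1/4}$. The bound (9) exceeds $E^\emptyset(W)=-\log z$ if and only if $2-2z^3+z^4<\sqrt{3-3z^4+z^8}$. After squaring, this reads

$$(1-z)^2\,(1+2z+3z^2-4z^3-4z^4-4z^5)<0 .$$

The second factor, divided by $z^3$, is decreasing in $z$. At $q=1/10$ we have $z^2=3/5$, and the factor equals $(34-46z)/25<0$. The inequality therefore holds for all $q\in[1/10,1/2)$.

**Binary erasure channel.** Put $p=1-q$. An output with $m$ unerased letters corresponds, for settings 0 and 1, to projectors $\Pi,\Pi'$ that fix $m$ qubits. We use

$$O(\rho^{1/2}\Pi\rho^{1/2},\rho^{1/2}\Pi'\rho^{1/2})=\operatorname{Tr}\big[(\Pi\rho\Pi)^{-1/2}\,\Pi\rho\Pi'\,(\Pi'\rho\Pi')^{-1/2}\,\Pi'\rho\Pi\big].$$

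On the remaining qubits, $\Pi\rho\Pi$ and $\Pi'\rho\Pi'$ act as $I_m(0)$, and $\Pi\rho\Pi'$ acts as $I_m(\pi/3)$, where

$$I_m(\beta):=\frac{2^{-k}}{\mathcal N}\int_{\mathbb R}\frac{\cosh^m(h+i\beta)}{(\cosh h)^{\nu k}}\,(e^{h\mathsf Y})^{\otimes(k-m)}\,dh .$$

These operators commute. Now let $a:=p\sin^2\vartheta$. Then

$$O_{01}=\sum_m\binom kmp^mq^{k-m}\,2^m\operatorname{Tr}\frac{|I_m(\pi/3)|^2}{I_m(0)}\overset{\rm(iii)}\le\frac1{\mathcal N}\int_{\mathbb R}\bigg(\frac{(1-a/X)\,X^{-(\nu-1)/2}}{(1-c/X)^{\nu}}\bigg)^kd\xi .$$

In (iii) we shifted the contour in $I_m(\pi/3)$ only, applied the Cauchy–Schwarz inequality to each eigenvalue, and summed the binomial series.

For $\nu=(1+a)/(1-a)$, the bracket decreases in $X\ge1$. It is therefore at most $\Lambda:=(1-a)(1-c)^{-\nu}$, and (10) gives $E^{\rm EA}(W)\ge-\frac23\log\Lambda$ as before. Choosing $\tan\eta=\sqrt3\,p/4$, we get

$$\Lambda=\Big(1-\tfrac34p-\tfrac3{16}p^2-\tfrac3{64}p^3\Big)\Big(1+\tfrac3{16}p^2\Big)^{\nu-1}.$$

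For $p\le1/6$ we have $\nu-1\le2p/(1-p)\le2/5$. The binomial series also gives $q^{3/4}\ge1-\frac34p-\frac3{32}p^2-\frac3{64}p^3$ in this range. Hence

$$\log\Lambda-\tfrac34\log q\le-\tfrac3{32}p^2+\tfrac25\cdot\tfrac3{16}p^2=-\tfrac3{160}p^2,$$

which is the claim. ∎

We finish with two converse bounds for these channels. The second adapts Plotkin's argument, in the spirit of the Schrijver-number bound of [17].

**Proposition 11.** *For the BSC and the BEC, at every noise level:*

1. *$E^{\rm EA}(W)\le\frac23U(W)+8\log2$;*
2. *codes that use a maximally entangled state have zero-rate exponent exactly $E^\emptyset(W)$.*

*Proof.* Let $x,x'$ have Hamming distance $d$. Then

$$\sum_y\min\big(W^n(y|x),W^n(y|x')\big)\ge\frac{\sqrt q\,Z^{d}}{n+1}.\tag{11}$$

For the BEC the sum equals $q^d$. For the BSC, keep the outputs that agree with $x$ in exactly $\lfloor d/2\rfloor$ of the differing positions.

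Among any three binary strings, two have distance at most $2n/3$. Lemma 3 with $N=2^n$, together with (4) and (11), proves the first claim.

For the second, let $\tau$ be the normalised trace. As $\rho$ is maximally mixed, $\operatorname{Tr}(\rho^m_x\,\cdot)=\tau(A^m_x\,\cdot)$ for POVMs $A^m$. The numbers $\tau(A^m_xA^{m'}_{x'})$ form a probability distribution on pairs $(x,x')$.

For $0\le C,C',T\le1$, the argument for (F4), run in the Hilbert–Schmidt norm, gives

$$\tau(C(1-T))+\tau(C'T)\ge\tfrac12\tau(CC').$$

Apply this with $T=D^m_y$, with $C$ the sum of the $A^m_x$ for which $W^n(y|x)>t$, and with $C'$ defined likewise from $m'$. Integrate over $t>0$ and sum over $y$. By (11) and Jensen's inequality,

$$\sum_ye(y)\ge\frac{\sqrt q}{2(n+1)}\,Z^{\bar d_{mm'}},$$

where $\bar d_{mm'}$ is the mean Hamming distance under the above distribution.

Put $f^m_i=\sum_x(-1)^{x_i}A^m_x$, so that $\bar d_{mm'}=\frac12\sum_i\big(1-\tau(f^m_if^{m'}_i)\big)$. Since $\tau\big((\sum_mf_i^m)^2\big)\ge0$, some pair $m\ne m'$ has $\bar d_{mm'}\le\frac n2\cdot\frac M{M-1}$. Letting $n\to\infty$ and then $M\to\infty$ bounds the exponent by $-\frac12\log Z$. Unassisted codes attain this value. ∎

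## VI. Outlook

For almost every channel, the non-signalling assistance in the theorem of [1] cannot be replaced by entanglement, and entanglement cannot be replaced by shared randomness. The natural complete statement would be (3) for every channel with $0<E^\emptyset(W)<\infty$. We have neither proved nor disproved it, and two kinds of channel remain.

The lower inequality is open for channels that fail the test of Theorem 6 and are not covered by Theorem 10. The main examples are the BSC and the BEC at low noise. By Proposition 11, any gain there must come from states that are not maximally entangled.

The upper inequality is open for channels with finite umlaut information, at least three inputs and an erasure-like input. The ternary erasure channel is one of them. There $\mu_2=1\ne q=\mu_0$, so entanglement does help. However, the repetition code with three messages already attains $U(W)$, so a converse would have to involve at least four messages.

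Finally, the exact value of $E^{\rm EA}(W)$ remains unknown, even for the binary symmetric channel.
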